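\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\vbh}{\mathit{VBH}}
\newcommand{\bh}{\mathit{BH}}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{Variational Bihamiltonian Cohomologies via a Normal Form of the Pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Zhang on the variational bihamiltonian cohomology of a semisimple bihamiltonian structure of hydrodynamic type. We complete the pencil $P_1-\lambda P_0$ along the hypersurfaces $\lambda=u^i$, where it splits into a constant bracket and the Virasoro bracket. Two homotopy formulae then yield the vanishing theorem and reduce the remaining assertions to a complex of dimension five. The same computation shows that $\vbh^3_4\neq0$.
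\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The deformations of a bihamiltonian structure $(P_0,P_1)$ of hydrodynamic type are governed by the bihamiltonian cohomology of Dubrovin and Zhang \cite{DZ}. In the semisimple case, its second group was computed in \cite{LZ05,DLZ}, and this led to the central invariants. Liu and Zhang \cite{LZ13}, see also Barakat \cite{Bar}, then expressed the cohomology through a complex of densities that depend polynomially on the parameter $\lambda$ of the pencil. By applying spectral sequences to that complex, Carlet, Posthuma and Shadrin \cite{CPS} proved that the deformations are unobstructed, and Carlet, Kramer and Shadrin \cite{CKS} recovered the central invariants.

Virasoro symmetries fall outside this framework. To treat them, Liu, Wang and Zhang \cite{LWZ} replaced local functionals by variational $1$-forms and defined the variational bihamiltonian cohomology groups $\vbh^p_d$. Their main theorem, which is the basis of \cite{LWZ2}, determines $\vbh^2_3$ and $\vbh^1_2$ and gives a range of bidegrees in which the groups vanish. Its proof has two separate parts. The two particular groups are found by a long comparison of coefficients, and the vanishing is derived from nested spectral sequences modelled on \cite{CPS,CKS}. Both parts rest on the full expression of the differentials in canonical coordinates. We do not know of any other proof.

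The purpose of this paper is to obtain the whole theorem from one short argument. Where the pencil is nondegenerate, a Koszul homotopy kills the cohomology in the relevant bidegrees. We may therefore replace polynomials in $\lambda$ by power series in $u^i-\lambda$, for one canonical coordinate $u^i$ at a time. After this completion there are coordinates, depending on $\lambda$, in which the pencil is the sum of a constant bracket and the Virasoro bracket. The functions that distinguish one pencil from another disappear, and a second homotopy leaves only a short list of monomials. We use no spectral sequence and no earlier result on Hamiltonian or bihamiltonian cohomology. Of the expression of the differentials in canonical coordinates, we need only the leading term.

Several ingredients come from earlier work. The parameter $\lambda$ and the passage to densities are used as in \cite{Bar,LZ13,LWZ}. The Koszul differential of Lemma \ref{koszul} and the weights of the Virasoro variables in Sect.\,\ref{comp} occur in \cite{CPS,CKS,LWZ}. In the scalar case, the derivative with respect to $\theta^1$ serves in \cite{CPS1} to contract a page of a spectral sequence. Reduction to weight zero is the classical method of Gelfand and Fuks \cite{Fuks}; see \cite[Sect.\,7]{BKV} for the cohomology of the Virasoro conformal algebra. Our normal form is a smooth counterpart of Dubrovin's result that, on a semisimple Frobenius manifold, the flat coordinates of the pencil undergo a reflection when $\lambda$ encircles $u^i$ \cite{Dub}. What we believe to be new is the use of the completion and of this normal form to compute the cohomology.

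Sect.\,\ref{ms} fixes the notation and states the results. The reduction to power series is carried out in Sect.\,\ref{red}, and the normal form is constructed in Sect.\,\ref{nf}. In Sect.\,\ref{comp} we compute the cohomology and finish the proof. In Sect.\,\ref{con} we answer a question raised in \cite{LWZ}.

\section{Basic notions and main results}\label{ms}

Let $(P_0,P_1)$ be a semisimple bihamiltonian structure of hydrodynamic type, and let $M$ be the domain of its canonical coordinates $u^1,\dots,u^n$. Thus $u^i\neq u^j$ on $M$ for $i\neq j$, and the contravariant metrics of $P_0$ and $P_1$ are $\diag(f^j)$ and $\diag(u^jf^j)$, where the functions $f^j$ vanish nowhere.

Denote by $\hA$ the algebra of polynomials, with coefficients in $C^\infty(M)$, in even variables $u^{j,s}$ $(s\geq1)$ and odd variables $\theta_j^s$ $(s\geq0)$. We put $u^{j,0}=u^j$ and $\theta_j^0=\theta_j$. The total derivative $\partial_x$ raises the index $s$ by one. The variables $u^{j,s}$ and $\theta_j^s$ have bidegrees $(p,d)=(0,s)$ and $(1,s)$ respectively. We always work in fixed bidegrees, so it is immaterial whether $\hA$ is completed with respect to $d$.

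A Hamiltonian structure of hydrodynamic type
\[
P=\frac12\int\sum g^{jk}(u)\theta_j\theta_k^1+\sum\Gamma^{jk}_l(u)u^{l,1}\theta_j\theta_k
\]
defines an odd derivation $D_P$ of bidegree $(1,1)$. It commutes with $\partial_x$, and
\begin{equation}\label{DP}
D_Pu^j=\frac{\delta P}{\delta\theta_j}=\sum_kg^{jk}\theta_k^1+(\text{terms containing a factor }u^{l,1}),\qquad
D_P\theta_j=\frac{\delta P}{\delta u^j}.
\end{equation}
This derivation is independent of the coordinates, provided that $\theta_j$ transforms like $\partial/\partial u^j$; see \cite{LZ11,LZ13} for this formalism. We write $D_a=D_{P_a}$. The pencil $P_\lambda=P_1-\lambda P_0$ gives $D_\lambda=D_1-\lambda D_0$, and $D_\lambda^2=0$ identically in $\lambda$.

The space $\Omega$ of $1$-forms is the free $\hA$-module on the symbols $\delta u^{j,s}$, $\delta\theta_j^s$ $(s\geq0)$. The symbol $\delta y$ has the bidegree and the parity of $y$, and $\delta\colon\hA\to\Omega$ is an even derivation. For example, $\delta(\theta_j\theta_k)=\theta_j\delta\theta_k-\theta_k\delta\theta_j$. The derivations $\partial_x$, $D_0$, $D_1$ act on $\Omega$ by the Lie derivative, that is, they satisfy the graded Leibniz rule and commute with $\delta$. We keep the same letters for these actions. With $\bar\Omega=\Omega/\partial_x\Omega$, the groups introduced in \cite{LWZ} are
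\[
\vbh^p_d=\frac{\bar\Omega^p_d\cap\ker D_0\cap\ker D_1}{D_0D_1\bar\Omega^{p-2}_{d-2}}.
\]

Let $C^\infty(u^i)$ be the space of smooth functions $c$ on $M$ with $\partial c/\partial u^j=0$ for all $j\neq i$. On a convex coordinate domain these are the smooth functions on the open interval $u^i(M)$, so $C^\infty(u^i)\cong C^\infty(\R)$. The latter is the notation used in \cite{LWZ}.

\begin{Th}[{\cite[Theorem 2.1]{LWZ}}]\label{main}
For every semisimple bihamiltonian structure of hydrodynamic type:
\begin{enumerate}
\item[\rm i)] $\vbh^2_3\cong\bigoplus_{i=1}^nC^\infty(u^i)$.
\item[\rm ii)] $\vbh^p_d=0$ whenever $d\geq2$ and neither $(p,d)$ nor $(p+1,d)$ lies in $I=I_1\cup I_2\cup I_3$, where
\begin{align*}
I_1&=\{(p,d)\mid 0\leq d\leq1,\ d+1\leq p\leq d+n+1\},\\
I_2&=\{(p,d)\mid 2\leq d\leq n,\ d\leq p\leq d+n+1\},\\
I_3&=\{(p,d)\mid n+1\leq d\leq n+3,\ d\leq p\leq d+n\}.
\end{align*}
\item[\rm iii)] $\vbh^1_2=0$.
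\end{enumerate}
\end{Th}

We deduce it from a slightly more precise statement. Let $\mathcal H^k_i$ be the $k$-th cohomology of the de Rham complex along the level sets of $u^i$. This complex consists of the forms on $M$ in $du^j$, $j\neq i$, with differential $\sum_{j\neq i}du^j\,\partial/\partial u^j$. In particular $\mathcal H^0_i=C^\infty(u^i)$, and $\mathcal H^k_i=0$ for $k<0$.

\begin{Th}\label{sharp}
We have $\vbh^p_d=0$ if $p\leq d-2$ or $d\geq n+4$. Moreover,
\[
\vbh^{d-1}_d\cong\bigoplus_{i=1}^n\bigl(\mathcal H^{d-3}_i\oplus\mathcal H^{d-4}_i\bigr),\qquad d\geq1.
\]
\end{Th}

The proof quotes two classical theorems.
\begin{itemize}
\item \emph{Dubrovin--Novikov} \cite{DN}. Where the contravariant metric $(g^{jk})$ of a Hamiltonian structure $P$ of hydrodynamic type is nondegenerate, it is flat. In any coordinates in which it is constant, $P=\frac12\int\sum g^{jk}\theta_j\theta_k^1$.
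\item \emph{Whitney} \cite{Wh}. A smooth function of $(t,y)$ which is even in $t$ is a smooth function of $(t^2,y)$.
\end{itemize}

\section{Reduction to the completed complexes}\label{red}

Put $z_i=u^i-\lambda$, and consider the ring $R=C^\infty(M)[\lambda]$ and its completions $R_i=C^\infty(M)[[z_i]]$. Each $\Omega^p_d$ is a free $C^\infty(M)$-module on finitely many monomials. Taking the coefficients of these monomials in $R$ gives $\Omega[\lambda]$, and taking them in $R_i$ gives a bigraded space that we call $\Omega_i$. By the Leibniz rule, $D_\lambda$ lowers the order in $z_i$ by at most one, so it extends to $\Omega_i$ by continuity. The diagonal embedding yields an exact sequence of complexes
\begin{equation}\label{ses}
0\to\Omega[\lambda]\to\bigoplus_{i=1}^n\Omega_i\to Q\to0,
\end{equation}
in which $Q$ has coefficients in the $R$-module $N=\bigl(\bigoplus_iR_i\bigr)/R$.

\begin{Lem}\label{inv}
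Multiplication by $z_j$ is bijective on $N$ for every $j$.
\end{Lem}
\begin{proof}
Multiplication by $z_j$ is injective on $R$ and on $R_j$, and both cokernels are identified with $C^\infty(M)$ by setting $\lambda=u^j$. For $i\neq j$, the element $z_j=(u^j-u^i)+z_i$ is a unit of $R_i$. Hence the embedding $R\to\bigoplus_iR_i$ induces isomorphisms on the kernels and on the cokernels of $z_j$, and the snake lemma applies.
\end{proof}

\begin{Lem}\label{koszul}
If $p\leq d$ or $d>n$, then $H^p_d(\Omega,D_0)=0$ and $H^p_d(Q,D_\lambda)=0$.
\end{Lem}
\begin{proof}
Let $(C,D)$ be one of the two complexes. Put $g^j=f^j$ in the first case and $g^j=z_jf^j$ in the second. In both cases $g^j$ acts invertibly on the coefficients.

Let $Y_j$ be the set of generators $u^{j,s}$ $(s\geq1)$ and $\delta u^{j,s}$ $(s\geq0)$. For $y=u^{j,s}$ put $y^+=\theta_j^{s+1}$, and for $y=\delta u^{j,s}$ put $y^+=\delta\theta_j^{s+1}$. Define the $u$-degree of a monomial as the number of its factors from $\bigcup_jY_j$. Neither $\partial_x$ nor $\delta$ lowers the $u$-degree, and both send a coefficient to an element of $u$-degree one. So \eqref{DP} shows that $Dy=g^jy^+$ modulo terms of positive $u$-degree for $y\in Y_j$. Consequently
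\[
D=\Delta+(\text{terms that do not lower the $u$-degree}),\qquad
\Delta=\sum_jg^j\sum_{y\in Y_j}y^+\diff{}{y}.
\]
The operator
\[
K=\sum_j(g^j)^{-1}\sum_{y\in Y_j}y\diff{}{y^+}
\]
has bidegree $(-1,-1)$ and raises the $u$-degree by one. The operator $\nu=\Delta K+K\Delta$ multiplies a monomial by the number of its factors of the form $y$ or $y^+$. Thus
\[
T=DK+KD=\nu+(\text{terms that raise the $u$-degree}).
\]

A monomial with $\nu=0$ is a product of one $\delta\theta_j$ with some of the variables $\theta_l$, $\theta_l^1$, so it has $p>d$ and $d\leq n$. In the bidegrees of the lemma $\nu$ is therefore invertible. So is $T$, since the $u$-degree is bounded in each bidegree. This applies to $C^{p+1}_{d+1}$ as well as to $C^p_d$. If $\omega\in C^p_d$ is closed, then $T^{-1}\omega$ is closed because $T$ commutes with $D$, and hence $\omega=DKT^{-1}\omega$.
\end{proof}

Applying Lemma \ref{koszul} in the bidegrees $(p-1,d-1)$ and $(p,d)$ to the long exact sequence of \eqref{ses}, we obtain
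\begin{equation}\label{local}
H^p_d(\Omega[\lambda],D_\lambda)\cong\bigoplus_{i=1}^nH^p_d(\Omega_i,D_\lambda)\qquad\text{if }p\leq d\text{ or }d\geq n+2.
\end{equation}

Next we pass from $\Omega$ to $\bar\Omega$. The map $\partial_x$ is injective on $\Omega$: if $a\,\delta y$ is a term of $\omega$ in which the generator $\delta y$ has the highest order, then $a$ is the coefficient of $\delta(\partial_xy)$ in $\partial_x\omega$. So for $C=(\Omega,D_0)$ and for $C=(\Omega[\lambda],D_\lambda)$ there is an exact sequence
\begin{equation}\label{les}
H^p_d(C)\to H^p_d(C/\partial_xC)\to H^{p+1}_d(C)\xrightarrow{\ \partial_x\ }H^{p+1}_{d+1}(C).
\end{equation}
The following lemma is a form of the lemma of Barakat, Liu and Zhang \cite{Bar,LZ13}.

\begin{Lem}\label{blz}
If $p<d$ or $d\geq n+2$, then $\vbh^p_d\cong H^p_d(\bar\Omega[\lambda],D_\lambda)$.
\end{Lem}
\begin{proof}
By Lemma \ref{koszul} and \eqref{les}, the complex $(\bar\Omega,D_0)$ is exact in the bidegrees $(p,d)$ and $(p-1,d-1)$. Let $\omega\in\bar\Omega[\lambda]$ have one of these bidegrees, and suppose that $D_\lambda\omega$ is independent of $\lambda$. If $\lambda^m\omega_m$ is the leading term of $\omega$, then $D_0\omega_m=0$, so $\omega_m=D_0\zeta$. For $m>0$, adding $D_\lambda(\lambda^{m-1}\zeta)$ to $\omega$ lowers its degree in $\lambda$. Hence, modulo $\ima D_\lambda$, the element $\omega$ is of the form $D_0\zeta$ with $\zeta\in\bar\Omega$.

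In bidegree $(p,d)$, this shows that every class has a representative independent of $\lambda$, that is, one in $\ker D_0\cap\ker D_1$. In bidegree $(p-1,d-1)$, it shows that the coboundaries independent of $\lambda$ are exactly the elements $D_\lambda D_0\zeta=D_1D_0\zeta$.
\end{proof}

\section{A normal form of the pencil}\label{nf}

Fix an index $i$ and write $z=z_i$ and $D=D_\lambda$. Consider the manifold with boundary
\[
W=\{(u,\lambda)\in M\times\R\mid z\geq0\},
\]
whose boundary $\lambda=u^i$ we identify with $M$. The operators $\partial_x$, $\delta$, $D$ act on differential polynomials with coefficients smooth on $W$, with $\lambda$ as a parameter. For the new variables below, a subscript denotes the number of $x$-derivatives, so that $w_s=\partial_x^sw$. The index $\alpha$ runs from $1$ to $n-1$.

\begin{Lem}\label{normal}
Near every boundary point of $W$ there are coordinates $(\lambda,v^\alpha,w)$, with $w/z$ smooth and nowhere zero, and a basis $\phi^\alpha,\xi$ of the module spanned by $\theta_1,\dots,\theta_n$, such that
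\begin{equation}\label{model}
Dv^\alpha=\phi^\alpha_1,\qquad D\phi^\alpha=0,\qquad Dw=2w\xi_1+w_1\xi,\qquad D\xi=\xi\xi_1.
\end{equation}
These charts can be chosen so that, near any common boundary point, two of them are related by
\begin{equation}\label{trans}
\tilde v=A(\lambda)v+B(\lambda),\qquad\tilde\phi=A(\lambda)\phi,\qquad\tilde w=w,\qquad\tilde\xi=\xi.
\end{equation}
\end{Lem}
\begin{proof}
Let $u_*\in M$ be the given point, and let $\lambda$ be close to $u_*^i$. The substitution $u^i=\lambda+t^2$ turns the covariant metric of $P_\lambda$ into
\[
G_\lambda=\sum_j\frac{(du^j)^2}{(u^j-\lambda)f^j}=\frac{4\,dt^2}{f^i}+\sum_{j\neq i}\frac{(du^j)^2}{(u^j-\lambda)f^j}.
\]
In the coordinates $t$, $u^j$ $(j\neq i)$, this metric is smooth and nondegenerate across $t=0$. It is flat for $t\neq0$ by the Dubrovin--Novikov theorem, and hence also for $t=0$. The reflection $t\mapsto-t$ is an isometry of $G_\lambda$.

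Take the geodesic normal coordinates $(\tau,v^\alpha)$ centered at the point $t=0$, $u^j=u^j_*$ $(j\neq i)$, with respect to the orthonormal frame obtained by normalizing $\partial/\partial t$ and the $\partial/\partial u^j$. They depend smoothly on $\lambda$, and flatness gives
\[
G_\lambda=\epsilon\,d\tau^2+\sum_\alpha\epsilon_\alpha(dv^\alpha)^2,\qquad\epsilon,\epsilon_\alpha=\pm1.
\]
The reflection fixes the center and commutes with the exponential map, so $\tau$ is odd and the $v^\alpha$ are even in $t$. At $t=0$ the Jacobian matrix of $(\tau,v)$ is therefore block diagonal, and its blocks $\partial\tau/\partial t$ and $(\partial v^\alpha/\partial u^j)_{j\neq i}$ are invertible. By Whitney's theorem, $v^\alpha$ and $\tau/t$ are smooth functions on $W$ near the given point. Put $w=\epsilon\tau^2/2$. Then $w/z=\epsilon(\tau/t)^2/2$ is smooth and nonzero, and $(\lambda,v,w)$ are coordinates up to the boundary.

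Let $\epsilon_\alpha\phi^\alpha$ and $\xi$ be the odd variables dual to $v^\alpha$ and $w$. For $t>0$ the odd variable dual to $\tau$ is $\chi=\epsilon\tau\xi$, and $\chi\chi_1=\tau^2\xi\xi_1$. The Dubrovin--Novikov theorem now gives
\[
P_\lambda=\frac12\int\Bigl(\epsilon\chi\chi_1+\sum_\alpha\epsilon_\alpha\phi^\alpha\phi^\alpha_1\Bigr)
=\int\Bigl(w\xi\xi_1+\frac12\sum_\alpha\epsilon_\alpha\phi^\alpha\phi^\alpha_1\Bigr).
\]
Taking variational derivatives, we obtain \eqref{model} for $z>0$, and by continuity for $z\geq0$.

Finally, for each $\lambda$, two systems $(\tau,v)$ and $(\tilde\tau,\tilde v)$ of this kind differ locally by an affine isometry. Parity in $t$ forces $\tilde\tau=\pm\tau$ and $\tilde v=Av+B$. This implies \eqref{trans}.
\end{proof}

Taylor expansion at $z=0$ sends smooth functions on $W$ to $R_i$. It commutes with the derivatives $\partial/\partial u^j$ taken at fixed $\lambda$, and hence with $\partial_x$, $\delta$ and $D$. So, over a small open set $U\subset M$, we may describe $\Omega_i$ by means of the variables of Lemma \ref{normal}, their $x$-derivatives and their differentials, and \eqref{model} remains valid. The ring of coefficients becomes
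\begin{equation}\label{coef}
C^\infty(U)[[z]]=\mathcal O[[w]],
\end{equation}
where $\mathcal O$ consists of the expansions of smooth functions of $(\lambda,v)$. Indeed, $w$ is a unit multiple of $z$, and restriction to $z=0$ maps $\mathcal O$ isomorphically onto $C^\infty(U)$.

\section{The cohomology of the completed complexes}\label{comp}

We keep the notation of Sect.\,\ref{nf}.

\begin{Th}\label{completed}
We have $H^p_d(\Omega_i,D)=0$ if $p<d$ or $d\geq n+4$, and $H^d_d(\Omega_i,D)\cong\mathcal H^{d-3}_i\oplus\mathcal H^{d-4}_i$.
\end{Th}

\subsection{Reduction to weight zero}
In a chart of Lemma \ref{normal}, define an odd derivation of bidegree $(-1,-1)$, linear over the coefficients, by
\[
h=\diff{}{\xi_1}+3\sum_\alpha\biggl(\sum_{s\geq1}v^\alpha_s\diff{}{\phi^\alpha_{s+1}}+\sum_{s\geq0}\delta v^\alpha_s\diff{}{\,\delta\phi^\alpha_{s+1}}\biggr).
\]
It is invariant under \eqref{trans}, so it is defined on $\Omega_i$ over the whole of $M$. The even derivation $L=Dh+hD$ commutes with $D$.

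\begin{Lem}\label{weights}
The derivation $L$ acts on the coefficients \eqref{coef} as $2w\,\partial/\partial w$, and it multiplies each generator by the following weight:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c}
\text{generator}&\text{weight}\\\hline
w_s,\ \delta w_s\quad(s\geq0)&s+2\\
\xi_s,\ \delta\xi_s\quad(s\geq0)&s-1\\
\phi^\alpha,\ \phi^\alpha_1,\ \delta\phi^\alpha&0\\
v^\alpha_s,\ \phi^\alpha_{s+1}\quad(s\geq1);\qquad\delta v^\alpha_s,\ \delta\phi^\alpha_{s+1}\quad(s\geq0)&3
\end{array}
\]
\end{Lem}
\begin{proof}
For a coefficient $c$ we have $Dc=\sum_\alpha(\partial c/\partial v^\alpha)\phi^\alpha_1+(\partial c/\partial w)(2w\xi_1+w_1\xi)$, so $Lc=hDc=2w\,\partial c/\partial w$. The terms containing $\xi_1$ in
\[
Dw_s=\partial_x^s(2w\xi_1+w_1\xi)\qquad\text{and}\qquad D\xi_s=\partial_x^s(\xi\xi_1)
\]
add up to $(s+2)\xi_1w_s$ and $(s-1)\xi_1\xi_s$ respectively. This gives the weights of $w_s$ and $\xi_s$. Their differentials have the same weights, since $\delta$ commutes with $D$ and with $\partial/\partial\xi_1$. The last two rows follow from $Dv^\alpha_s=\phi^\alpha_{s+1}$ and $D\phi^\alpha_s=0$.
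\end{proof}

In a chart, then, every element of $\Omega_i$ is a series of eigenvectors of $L$. It can be written uniquely as $\omega'+\omega''$, where $L\omega'=0$ and $\omega''\in\ima L$, and $L$ is bijective on $\ima L$. By uniqueness, these statements hold over the whole of $M$. If $\omega''\in\ima L$ is closed, then so is $L^{-1}\omega''$, and $\omega''=DhL^{-1}\omega''$. Hence
\begin{equation}\label{ker}
H(\Omega_i,D)=H(\ker L,D).
\end{equation}

We now list the monomials of weight zero, counting powers of $w$ as factors. The only generators of negative weight are $\xi$ and $\delta\xi$. Each has weight $-1$ and occurs at most once, the first because it is odd and the second because we deal with $1$-forms. So no generator of weight $3$ or more can occur. Up to factors $\xi_1$, $\phi^\alpha_1$ and $\phi^\alpha$, the monomials of weight zero are therefore
\begin{equation}\label{five}
a=\delta\xi_1,\qquad b_1=\xi_2\,\delta\xi,\quad b_2=\xi\,\delta\xi_2,\qquad c_1=\xi\xi_3\,\delta\xi,\quad c_2=\xi\xi_2\,\delta\xi_1,
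\end{equation}
which have $p=d$, together with
\begin{equation}\label{three}
w\xi\,\delta\xi,\qquad\delta\phi^\alpha,\qquad\xi\xi_2\,\delta\phi^\alpha,
\end{equation}
which have $p>d$. All of them have $d\leq3$. The $n$ odd factors $\xi_1$, $\phi^\alpha_1$ have bidegree $(1,1)$, and the factors $\phi^\alpha$ have bidegree $(1,0)$. Thus $\ker L$ is zero in the bidegrees with $p<d$ or $d\geq n+4$. By \eqref{ker}, this proves the first assertion of Theorem \ref{completed}.

\subsection{The bidegrees $p=d$}
Let $V$ be the real vector space spanned by the five forms \eqref{five}, and put $\tilde V=V\oplus\xi_1V$. By the list above, the part of $\ker L$ with $p=d$ is locally
\[
\mathcal O[\phi^1_1,\dots,\phi^{n-1}_1]\otimes_\R\tilde V.
\]
On the first factor, $D$ acts as $\sum_\alpha\phi^\alpha_1\,\partial/\partial v^\alpha$. Since $\lambda=u^i$ on the boundary of $W$, the substitution $\phi^\alpha_1\mapsto dv^\alpha$ identifies this factor with the de Rham complex along the level sets of $u^i$. Both this identification and the basis of $\tilde V$ are preserved by \eqref{trans}, so the description is global.

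It remains to compute $D$ on $\tilde V$. From $D\xi=\xi\xi_1$, $D\xi_1=\xi\xi_2$ and $D\xi_2=\xi_1\xi_2+\xi\xi_3$ we find
\begin{align*}
Da&=\delta(\xi\xi_2)=b_2-b_1,\\
Db_1&=(\xi_1\xi_2+\xi\xi_3)\,\delta\xi-\xi_2(\xi\,\delta\xi_1-\xi_1\,\delta\xi)=c_1+c_2,\\
Dc_2&=\xi\xi_2(b_2-b_1)=0.
\end{align*}
The identity $D^2=0$ then gives $Db_2=c_1+c_2$ and $Dc_1=0$. So $V$ is a complex whose cohomology is one-dimensional, spanned by the class of $c_2$ in degree $3$.

For $y\in V$ we have $D(\xi_1y)=\xi\xi_2y-\xi_1Dy$, and $\xi\xi_2y\in\R c_2$. Hence $\tilde V$ is a complex, and $\tilde V/V$ is a copy of $V$ shifted up by one degree. The connecting homomorphism sends the only class of $\tilde V/V$, which has degree $4$, to $H^5(V)=0$. Therefore $H^k(\tilde V)$ is one-dimensional for $k=3,4$ and zero otherwise. The K\"unneth formula and \eqref{ker} give the second assertion of Theorem \ref{completed}.\qed

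\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $p<d$ or $d\geq n+4$. By \eqref{local} and Theorem \ref{completed}, the two outer terms of \eqref{les} vanish for $C=\Omega[\lambda]$. Using Lemma \ref{blz}, then \eqref{les}, and then \eqref{local} once more, we get
\[
\vbh^p_d\cong H^p_d(\bar\Omega[\lambda],D_\lambda)\cong H^{p+1}_d(\Omega[\lambda],D_\lambda)\cong\bigoplus_{i=1}^nH^{p+1}_d(\Omega_i,D_\lambda).
\]
Theorem \ref{completed} evaluates the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts i) and iii) are the cases $d=3$ and $d=2$ of the formula for $\vbh^{d-1}_d$. Under the hypothesis of ii), one of the following holds:
\[
p\leq d-2;\qquad d\geq n+4;\qquad p>d+n+1;\qquad p=d+n+1\ \text{ and }\ d>n.
\]
Theorem \ref{sharp} covers the first two cases. In the other two, $\Omega^p_d=0$. Indeed, only the generators $\theta_j$ and $\delta\theta_j$ contribute positively to $p-d$, so every monomial of $\Omega$ has $p-d\leq n+1$. Equality requires it to be $\theta_1\cdots\theta_n\,\delta\theta_j$ times some of the variables $\theta_l^1$, and then $d\leq n$.
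\end{proof}

\begin{Rem}
No assumption on the topology of $M$ was used. It enters only when $C^\infty(u^i)$ is identified with $C^\infty(\R)$.
\end{Rem}

\section{Conclusion}\label{con}

In the range of Theorem \ref{sharp}, the variational bihamiltonian cohomology is the sum of $n$ contributions, one for each hypersurface $\lambda=u^i$, and each is computed in the same model \eqref{model}. The argument does not determine the groups with $p\geq d$ and $d\leq n+3$, apart from those that vanish for degree reasons. These groups are also left open in \cite{LWZ}.

The concluding section of \cite{LWZ} asks whether the map $\delta$ from local functionals to $\bar\Omega$ is a quasi-isomorphism, so that the bihamiltonian cohomology $\bh^p_d$ agrees with $\vbh^p_d$. The answer is negative. On a convex domain, $\bh^p_d=0$ for $d\geq2$, $p<d$ and $(p,d)\neq(2,3)$ \cite[Theorem 2.14]{CKS}, so in particular $\bh^3_4=0$. By Theorem \ref{sharp}, on the other hand, $\vbh^3_4$ contains $\bigoplus_iC^\infty(u^i)$. These additional classes come from the cocycle $\xi_1c_2$ of the model.

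\begin{thebibliography}{99}

\bibitem{BKV}
{\sc Bakalov, B., Kac, V.~G., and Voronov, A.~A.}
Cohomology of conformal algebras.
{\em Comm. Math. Phys. 200} (1999), 561--598.

\bibitem{Bar}
{\sc Barakat, A.}
On the moduli space of deformations of bihamiltonian hierarchies of hydrodynamic type.
{\em Adv. Math. 219} (2008), 604--632.

\bibitem{CKS}
{\sc Carlet, G., Kramer, R., and Shadrin, S.}
Central invariants revisited.
{\em J. \'Ec. polytech. Math. 5} (2018), 149--175; arXiv:1611.09134.

\bibitem{CPS1}
{\sc Carlet, G., Posthuma, H., and Shadrin, S.}
The bi-Hamiltonian cohomology of a scalar Poisson pencil.
{\em Bull. Lond. Math. Soc. 48} (2016), 617--627.

\bibitem{CPS}
{\sc Carlet, G., Posthuma, H., and Shadrin, S.}
Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed.
{\em J. Differential Geom. 108} (2018), 63--89.

\bibitem{Dub}
{\sc Dubrovin, B.}
Painlev\'e transcendents in two-dimensional topological field theory.
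In {\em The Painlev\'e Property}. Springer, 1999, pp.~287--412; arXiv:math/9803107.

\bibitem{DLZ}
{\sc Dubrovin, B., Liu, S.-Q., and Zhang, Y.}
On Hamiltonian perturbations of hyperbolic systems of conservation laws I: Quasi-triviality of bi-Hamiltonian perturbations.
{\em Comm. Pure Appl. Math. 59} (2006), 559--615.

\bibitem{DN}
{\sc Dubrovin, B., and Novikov, S.}
Hamiltonian formalism of one-dimensional systems of hydrodynamic type, and the Bogolyubov--Whitham averaging method.
{\em Soviet Math. Dokl. 27} (1983), 665--669.

\bibitem{DZ}
{\sc Dubrovin, B., and Zhang, Y.}
Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants.
arXiv:math/0108160.

\bibitem{Fuks}
{\sc Fuks, D.~B.}
{\em Cohomology of Infinite-Dimensional Lie Algebras}.
Consultants Bureau, New York, 1986.

\bibitem{LWZ}
{\sc Liu, S.-Q., Wang, Z., and Zhang, Y.}
Variational bihamiltonian cohomologies and integrable hierarchies I: Foundations.
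arXiv:2106.13038.

\bibitem{LWZ2}
{\sc Liu, S.-Q., Wang, Z., and Zhang, Y.}
Variational bihamiltonian cohomologies and integrable hierarchies II: Virasoro symmetries.
arXiv:2109.01845.

\bibitem{LZ05}
{\sc Liu, S.-Q., and Zhang, Y.}
Deformations of semisimple bihamiltonian structures of hydrodynamic type.
{\em J. Geom. Phys. 54} (2005), 427--453.

\bibitem{LZ11}
{\sc Liu, S.-Q., and Zhang, Y.}
Jacobi structures of evolutionary partial differential equations.
{\em Adv. Math. 227} (2011), 73--130.

\bibitem{LZ13}
{\sc Liu, S.-Q., and Zhang, Y.}
Bihamiltonian cohomologies and integrable hierarchies I: A special case.
{\em Comm. Math. Phys. 324} (2013), 897--935.

\bibitem{Wh}
{\sc Whitney, H.}
Differentiable even functions.
{\em Duke Math. J. 10} (1943), 159--160.

\end{thebibliography}
\end{document}
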